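\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newcommand{\disk}{\Delta}
\newcommand{\cdisk}{\overline{\Delta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Belt}{\mathrm{Belt}}
\newcommand{\TB}{\widetilde{T}^{B}_{\#}}
\newcommand{\TP}{\widetilde{T}^{P}}
\newcommand{\MB}{\widetilde{\mathcal{M}}^{B}}
\newcommand{\MP}{\widetilde{\mathcal{M}}^{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Covering and sewing in rigged Teichm\"uller space]
{A short proof of the covering and sewing theorems for rigged
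Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Radnell and Schippers proved that the Teichm\"uller space of a bordered
Riemann surface covers the moduli space of surfaces with quasisymmetrically
parametrized boundary, that the border and puncture models of the resulting
complex manifolds agree, and that sewing is holomorphic. We give a short
proof of all three statements, for every genus and every positive number of
boundary curves. One explicit extension formula yields both the sewing
operation and the comparison of the two models, and discreteness of the
covering group follows from a normal family argument. The proof uses neither
holomorphic motions, nor the removability of quasicircles, nor the structure
theory of mapping class groups.
\end{abstract}

\keywords{Teichm\"uller space, rigged Riemann surface, quasisymmetric sewing}
\subjclass[2020]{Primary 30F60; Secondary 30C62, 81T40}

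\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement and discussion of results}

A \emph{rigging} of a compact bordered Riemann surface identifies each
boundary curve with the unit circle by a quasisymmetric map. Filling the
holes with punctured disks turns a rigged surface $X$ into a punctured
surface $\widehat X$ with a coordinate disk at each puncture. These two
descriptions are called the border model and the puncture model. Each has a
moduli space, $\MB$ or $\MP$, and a Teichm\"uller space, $\TB$ or $\TP$.
The definitions are recalled in Section~\ref{ss:spaces}.

Fix a rigged surface $\Sigma$ of genus $g\geq0$ with $n\geq1$ boundary
curves, and let $T(\Sigma)$ be its usual, infinite-dimensional, Teichm\"uller
space. There is a commutative diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
& T(\Sigma)\ar[dl]\ar[dr] & \\
\TB(\Sigma)\ar[rr]\ar[d] && \TP(\widehat\Sigma)\ar[d]\\
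\MB(g,n)\ar[rr] && \MP(g,n)
}}
\end{equation}
whose horizontal arrows fill the holes. Let $G$ be the group of
quasiconformal self-maps of $\Sigma$ that fix $\partial\Sigma$ pointwise,
modulo homotopy rel $\partial\Sigma$. Let $\DB\subset G$ be generated by the
Dehn twists about the boundary curves. We call an action a \emph{covering
action} if every point has a neighborhood disjoint from its translates by all
nontrivial group elements. Such an action is free and properly discontinuous.

The following is the main result of \cite[\S5.5 and \S6]{RS}.

\begin{theorem}[Radnell--Schippers]\label{main}\hfill
\begin{enumerate}
\item The action of $G$ on $T(\Sigma)$ is a covering action by
biholomorphisms. The projections in \eqref{diagram} identify $\TB$ and $\TP$
with $T(\Sigma)/\DB$, and $\MB$ and $\MP$ with $T(\Sigma)/G$.
\item Each of these four spaces has a unique structure of a complex Banach
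manifold for which the projection from $T(\Sigma)$ is holomorphic and has
local holomorphic sections. The horizontal arrows are biholomorphisms, and
the other arrows are locally biholomorphic coverings. The structures on the
moduli spaces do not depend on $\Sigma$ or on its rigging.
\item The quotient $G/\DB$ is the pure mapping class group of
$\widehat\Sigma$. Its action on the rigged Teichm\"uller spaces is a covering
action by biholomorphisms, and the orbit spaces are the rigged moduli spaces.
\item A surface obtained by sewing rigged surfaces has a unique compatible
complex structure. Sewing, including self-sewing, is holomorphic both on the
spaces $T(\Sigma)$ and on the rigged moduli spaces.
\end{enumerate}
\end{theorem}

The purpose of this paper is to shorten the proof. The argument in \cite{RS}
draws on several substantial results besides the foundations of Teichm\"uller
theory. We replace them as follows.
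\begin{itemize}
\item Quasiconformal maps with prescribed boundary values are obtained there
from S{\l}odkowski's extension of the $\lambda$-lemma. Here they are given by
a formula (Proposition~\ref{extension}).
\item Sewing is constructed there from the welding theorem and the
removability of quasicircles. Here Proposition~\ref{extension} moves every
seam to an analytic one.
\item The two models are compared there by means of two successive correction
lemmas and results of Birman and of Paris and Rolfsen. Here we apply
Proposition~\ref{extension} to an annulus, and lift one homotopy to the disk
(Proposition~\ref{straighten} and Lemma~\ref{twists}).
\item Discontinuity is proved there by attaching tori, embedding $G$ in the
mapping class group of a closed surface, and invoking discontinuity on its
finite-dimensional Teichm\"uller space. Here we note that an almost conformal
map fixing the boundary is uniformly close to the identity
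(Lemma~\ref{discrete}). This gives freeness at the same time.
\end{itemize}
The proof rests only on the textbook facts stated in
Section~\ref{se:prelim}. No result of \cite{RS} is assumed.

\subsection{Background}

Surfaces with parametrized boundary are the morphisms in Segal's definition
of conformal field theory \cite{Segal}. The chiral version of that definition
requires their moduli spaces to be complex manifolds on which sewing is
holomorphic. For analytic parametrizations this was established by Huang
\cite{Huang} in genus zero and by Radnell \cite{Radnell} in higher genus. The
quasisymmetric theory, and with it the link to $T(\Sigma)$, is due to Radnell
and Schippers \cite{RS}. The later accounts that we know of, such as
\cite{RSreport,RSannuli,RSS}, rely on \cite{RS} for the proof. A recent
treatment of the analytic case, in terms of Fr\"olicher structures, is
\cite{MP}.

Several of the ideas used below are borrowed. The spaces and maps in
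\eqref{diagram} come from \cite{RS}, as does the deduction of holomorphicity
from Beltrami coefficients in Section~\ref{se:holo}, which is already short
there. The formula in Proposition~\ref{extension} is the periodic
Beurling--Ahlfors extension of Astala, Jones, Kupiainen and Saksman
\cite[\S2.4]{AJKS}. Other ways to correct boundary values are indicated in
\cite[\S4.1]{RS}, following Tukia and V\"ais\"al\"a, and in Shiga's gluing
lemma \cite[Lemma~4.1]{Shiga}. Sewing by solving a Beltrami equation is the
classical method of Pfluger and of Lehto and Virtanen for two disks
\cite[III.1.4]{Lehto}, and a version for surfaces is sketched in
\cite[\S4.7]{NZ}. Normal families are a traditional tool for proving
discontinuity of modular groups of finite type. Our contribution is to
arrange these ideas so that they prove all of Theorem~\ref{main} directly.

\subsection{Outline}

Section~\ref{se:prelim} fixes conventions and states the facts we quote.
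Section~\ref{se:ext} contains the extension result, and Section~\ref{se:sew}
applies it to sewing and to caps. Parts (1)--(3) of Theorem~\ref{main} are
proved in Section~\ref{se:moduli}, and part (4) is completed in
Section~\ref{se:holo}.

\section{Preliminaries}\label{se:prelim}

We write $\disk$ for the open unit disk and $S^1$ for its boundary. A
\emph{bordered surface of type $(g,n)$} is a compact connected bordered
Riemann surface $X$ of genus $g$ with numbered boundary curves
$\partial_1X,\dots,\partial_nX$, where $n\geq1$. All maps between surfaces
respect the numbering of boundary curves or punctures. Labels such as
``incoming'' and ``outgoing'' may be attached to the numbers, and they play no
part in the proofs. A \emph{collar} is a closed annulus bounded by a boundary
curve and an interior analytic curve.

Our definitions use homotopies. Isotopies lead to the same spaces and groups;
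see \cite[Theorem~1.5.4]{Nag} and \cite{EM}. We shall often use that two maps
agreeing on a deformation retract of their domain are homotopic.

\subsection{Quasiconformal maps}

A quasiconformal map of bordered surfaces is a homeomorphism that is
quasiconformal in the interior. Its maximal dilatation is denoted by $K(f)$.
Let $\Belt(X)$ be the open unit ball in the Banach space of bounded measurable
Beltrami differentials on $X$. The following facts are in \cite{LV,Lehto}.
\begin{itemize}
\item[(Q1)] Quasiconformal maps preserve null sets. A homeomorphism that is
$K$-quasiconformal off finitely many analytic curves is $K$-quasiconformal.
\item[(Q2)] Every $\mu\in\Belt(X)$ is the Beltrami coefficient of a
quasiconformal map from $X$ onto a Riemann surface. This map is unique up to
postcomposition with a conformal map.
\item[(Q3)] If quasiconformal self-maps $w_j$ of $\cdisk$ fix three given
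points of $S^1$, and $K(w_j)\to1$, then $w_j\to\id$ uniformly on $\cdisk$.
\end{itemize}

\subsection{Quasisymmetric maps and riggings}

An orientation-preserving homeomorphism of the circle $\mathbb R/\mathbb Z$ is
\emph{quasisymmetric} if, for a lift $b:\mathbb R\to\mathbb R$, the ratios
$(b(x+t)-b(x))/(b(x)-b(x-t))$, $t>0$, are bounded away from $0$ and $\infty$.
These maps form a group containing the orientation-preserving analytic
diffeomorphisms. Conformal coordinates on collars carry the notion over to
boundary curves. We need two more facts \cite{BA,LV}.
\begin{itemize}
\item[(Q4)] A quasiconformal map between open round annuli extends to a
homeomorphism of their closures, with quasisymmetric boundary values.
\item[(Q5)] For $b$ as above, the Beurling--Ahlfors extension
\[
E(x+iy)=\frac12\int_0^1\bigl(b(x+ty)+b(x-ty)\bigr)\,dt
+i\int_0^1\bigl(b(x+ty)-b(x-ty)\bigr)\,dt
\]
is a quasiconformal self-map of the upper half-plane with boundary values $b$.
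\end{itemize}

\begin{definition}
A \emph{rigged surface} is a bordered surface $X$ together with
quasisymmetric maps $\psi^X_i:\partial_iX\to S^1$, $1\leq i\leq n$. A
\emph{rigged map} $f:X\to Y$ is a quasiconformal map with
$\psi^Y_i\circ f=\psi^X_i$ for all $i$. An \emph{isomorphism} is a conformal
rigged map.
\end{definition}

\begin{remark}\label{recognize}
Let $X$ be a compact topological surface with boundary, with a complex
structure on its interior. Suppose each boundary curve has an annular
neighborhood that is mapped homeomorphically onto some $\{r\leq|z|\leq1\}$,
quasiconformally in the interior, with the curve going to $S^1$. Then $X$ is a
bordered surface and these maps restrict to a rigging. To see this, map the
interior of each neighborhood conformally onto a round annulus and apply (Q4).
\end{remark}

\subsection{Teichm\"uller spaces}

The space $T(\Sigma)$ consists of the classes $[X,f]$ of quasiconformal maps
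$f:\Sigma\to X$. Here $[X_1,f_1]=[X_2,f_2]$ if there is a conformal map
$\sigma:X_1\to X_2$ such that $f_2^{-1}\sigma f_1$ is homotopic to the
identity rel $\partial\Sigma$. The group $G$ acts on the right by
$[X,f]\cdot h=[X,fh]$. We quote the following from \cite[Chapter~V]{Lehto}
and \cite{Nag}.
\begin{itemize}
\item[(T1)] $T(\Sigma)$ is a complex Banach manifold. The map
$\Phi:\Belt(\Sigma)\to T(\Sigma)$ given by (Q2) is holomorphic and has local
holomorphic sections. This also holds for closed surfaces.
\item[(T2)] The topology of $T(\Sigma)$ is induced by the Teichm\"uller metric
\[
d([X_1,f_1],[X_2,f_2])=\tfrac12\inf\log K(k),
\]
where $k:X_1\to X_2$ ranges over the quasiconformal maps homotopic to
$f_2f_1^{-1}$ rel boundary. Precomposition with a quasiconformal map
$\Sigma'\to\Sigma$ is a biholomorphic isometry $T(\Sigma)\to T(\Sigma')$.
\item[(T3)] A bordered surface has the form
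$X=(\cdisk\setminus\Lambda)/\Gamma$, where $\Gamma$ is a Fuchsian group whose
limit set $\Lambda$ is nowhere dense in $S^1$. The components of
$S^1\setminus\Lambda$, which we call \emph{boundary arcs}, cover the boundary
curves. Unless $X$ is a disk, the stabilizer of a boundary arc is generated by
a hyperbolic element fixing its two endpoints. Lifts of quasiconformal
self-maps of $X$ extend to $\cdisk$. If such a map has a lift equal to the
identity on $S^1$, then it is homotopic to the identity rel $\partial X$.
\end{itemize}

\section{Extension of boundary values}\label{se:ext}

\begin{proposition}\label{extension}
Let $X$ and $Y$ be rigged surfaces of the same type. There is a rigged map
$X\to Y$, and every quasiconformal map $f:X\to Y$ is homotopic to one.
\end{proposition}

\begin{proof}
An orientation-preserving diffeomorphism $X\to Y$ respecting the numbering
exists, and it is quasiconformal by compactness. So it is enough to prove the
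second assertion.

Choose disjoint collars in $X$. By a conformal map followed by a vertical
stretch, identify the $i$th collar with
$\{0\leq\operatorname{Im}z\leq2\}/\mathbb Z$, so that $\partial_iX$ is
$\mathbb R/\mathbb Z$. Let $b$ be a lift of the quasisymmetric map
$\beta_i=f^{-1}\circ(\psi^Y_i)^{-1}\circ\psi^X_i$ of $\partial_iX$, and let $E$
be given by (Q5). From $b(x+1)=b(x)+1$ we get $E(z+1)=E(z)+1$ and
\[
E(x+i)=\frac12\int_{x-1}^{x+1}b
+i\left(\int_x^{x+1}b-\int_{x-1}^xb\right)=x+c+i
\]
for a real constant $c$. Thus $E$ maps the strip
$0\leq\operatorname{Im}z\leq1$ onto itself. Define
\[
k(z)=\begin{cases}
E(z), & 0\leq\operatorname{Im}z\leq1,\\
z+c\,(2-\operatorname{Im}z), & 1\leq\operatorname{Im}z\leq2 .
\end{cases}
\]
Do this in each collar, and let $k$ be the identity elsewhere. By (Q1), $k$ is
a quasiconformal self-map of $X$. It equals $\beta_i$ on $\partial_iX$, so
$fk$ is rigged. Since $fk=f$ off the collars, the two maps are homotopic.
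\end{proof}

\section{Sewing along quasisymmetric riggings}\label{se:sew}

\subsection{The sewn surface}

Let $Z$ be a finite disjoint union of rigged surfaces, and select some
disjoint pairs of its boundary curves. For each selected pair $(i,j)$,
identify $x\in\partial_iZ$ with $y\in\partial_jZ$ when
$\psi_i(x)\psi_j(y)=1$. Call the resulting topological surface $Z^\#$, and
call the images of the selected curves its \emph{seams}. A rigged map
$f:Z\to Z'$ induces a homeomorphism $f^\#:Z^\#\to Z'^{\#}$.

\begin{proposition}\label{sewing}
Exactly one complex structure on $Z^\#$ agrees with that of $Z$ off the seams.
The seams have measure zero. For every rigged map $f:Z\to Z'$, the map $f^\#$
is quasiconformal and has the same Beltrami coefficient as $f$.
\end{proposition}

\begin{proof}
Let $Z_0$ be the surface $Z$ with an analytic rigging. Its parametrizations
extend conformally to thin collars, and $\psi_i$ and $1/\psi_j$ together form
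a chart around the corresponding seam. So $Z_0^\#$ is a Riemann surface with
analytic seams.

Proposition~\ref{extension} gives a rigged map $e:Z_0\to Z$. Its Beltrami
coefficient $\mu$ is defined almost everywhere on $Z_0^\#$. By (Q2), exactly
one complex structure on $Z^\#$ makes $e^\#$ quasiconformal with coefficient
$\mu$, and this structure agrees with that of $Z$ off the seams. Conversely,
every structure that agrees with that of $Z$ off the seams makes $e^\#$
quasiconformal with coefficient $\mu$, by (Q1). This proves existence and
uniqueness. The seams are images of analytic curves under $e^\#$, so they are
null sets.

The same reasoning shows that $(fe)^\#$ is quasiconformal, and hence so is
$f^\#=(fe)^\#\circ(e^\#)^{-1}$. It coincides with $f$ off the seams.
\end{proof}

\subsection{Caps}

\begin{definition}
A \emph{rigged punctured surface} is the complement of $n$ numbered points
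$p_i$ in a closed Riemann surface, together with disjoint closed disks
$D_i\ni p_i$ and homeomorphisms $\phi_i:D_i\to\cdisk$. Each $\phi_i$ sends
$p_i$ to $0$, is conformal in the interior, and extends quasiconformally to a
neighborhood of $D_i$. The punctured disks $D_i\setminus\{p_i\}$ are the
\emph{caps}. An \emph{isomorphism} is a conformal map that preserves the caps
and is the identity in the coordinates $\phi_i$.
\end{definition}

Given a rigged surface $X$, sew a copy of $\cdisk$, rigged by the identity, to
each boundary curve, and delete the centers. This is the surface $\widehat X$,
and we take $\phi_i$ to be the coordinate of the $i$th copy of $\cdisk$. Note
that $X$ is a deformation retract of $\widehat X$. By
Proposition~\ref{sewing}, a rigged map $f:X\to Y$ extends by the identity on
the caps to a quasiconformal map $\hat f:\widehat X\to\widehat Y$, which is
conformal if $f$ is.

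\begin{proposition}\label{caps}
The surface $\widehat X$ is a rigged punctured surface, and every rigged
punctured surface is isomorphic to one of this form. The isomorphisms
$\widehat X\to\widehat Y$ are the maps $\hat\sigma$, where $\sigma:X\to Y$ is
an isomorphism.
\end{proposition}

\begin{proof}
For an analytically rigged $X_0$, the charts around the seams extend the
$\phi_i$ conformally. In general, compose these extensions with
$\hat e^{-1}$, where $e:X_0\to X$ is a rigged map.

Given a rigged punctured surface $P$, remove the open caps and put
$\psi_i=1/\phi_i$. By Remark~\ref{recognize} the result is a rigged surface
$X$. The evident homeomorphism $\widehat X\to P$ is conformal off the seams,
so it is conformal by the uniqueness in Proposition~\ref{sewing}. Finally, an
isomorphism $\widehat X\to\widehat Y$ is the identity on the caps, so it is
the extension of an isomorphism $X\to Y$.
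\end{proof}

\begin{proposition}\label{straighten}
Every quasiconformal map $F:\widehat X\to\widehat Y$ is homotopic to $\hat f$
for some rigged map $f:X\to Y$.
\end{proposition}

\begin{proof}
Choose disjoint collars $A_i$ in $X$, with interior boundary curves
$\gamma_i$. Let $U_i\subset\widehat X$ be the union of $A_i$ and the $i$th
cap. Then $F(U_i)$ is a neighborhood of the $i$th puncture of $\widehat Y$.

We first arrange that $F(U_i)$ contains the $i$th cap of $\widehat Y$ in its
interior. For $R>1$ close to $1$, the extended cap coordinates of
$\widehat Y$ parametrize disjoint disks $|z|\leq R$. Let $\rho_a$, $a\geq0$,
be $z\mapsto z|z/R|^a$ on these disks and the identity elsewhere. It is
quasiconformal and homotopic to $\rho_0=\id$. For large $a$ it moves each cap
into the interior of the corresponding $F(U_i)$. Replace $F$ by
$\rho_a^{-1}F$.

Now $A_i'=Y\cap F(U_i)$ is a closed annulus bounded by $\partial_iY$ and
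$F(\gamma_i)$. Choose an analytic parametrization $\chi_i$ of $\gamma_i$,
oriented as a boundary curve of $A_i$. Rig $A_i$ by $(\psi^X_i,\chi_i)$, and
rig $A'_i$ by $(\psi^Y_i,\chi_i\circ F^{-1})$, as Remark~\ref{recognize}
allows. Proposition~\ref{extension} gives a rigged map $A_i\to A'_i$, which
necessarily equals $F$ on $\gamma_i$. Let $f$ be this map on each $A_i$, and
let $f=F$ on the rest of $X$. By (Q1), $f:X\to Y$ is a rigged map. The maps
$\hat f$ and $F$ agree on the closure of $X\setminus\bigcup A_i$, which is a
deformation retract of $\widehat X$.
\end{proof}

\section{The rigged spaces and their complex structures}\label{se:moduli}

\subsection{Border and puncture models}\label{ss:spaces}

\begin{definition}
The space $\MB(g,n)$ is the set of isomorphism classes of rigged surfaces of
type $(g,n)$. The space $\TB(\Sigma)$ is the set of classes of pairs $(X,f)$,
where $X$ is a rigged surface and $f:\Sigma\to X$ is any quasiconformal map.
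Two pairs $(X_1,f_1)$ and $(X_2,f_2)$ are equivalent if there is an
isomorphism $\sigma:X_1\to X_2$ such that $f_2^{-1}\sigma f_1$ is homotopic to
the identity, with no condition on the boundary. The spaces $\MP(g,n)$ and
$\TP(\widehat\Sigma)$ are defined in the same way from rigged punctured
surfaces and quasiconformal maps $\widehat\Sigma\to P$.
\end{definition}

Given $[X,f]\in T(\Sigma)$, we always give $X$ the rigging
$\psi^\Sigma\circ f^{-1}$, the only one for which $f$ is a rigged map. The
conformal maps $\sigma$ in the definition of $T(\Sigma)$ are then
isomorphisms. The projections in \eqref{diagram} send $[X,f]$ to the classes
of
\[
(X,f),\qquad(\widehat X,\hat f),\qquad X,\qquad\widehat X .
\]
The lower horizontal arrow is $X\mapsto\widehat X$. The upper one sends
$(X,f)$ to $(\widehat X,F)$, where $F$ is any quasiconformal map
$\widehat\Sigma\to\widehat X$ whose restriction to $\Sigma$ is homotopic to
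$f$. Such an $F$ exists by Proposition~\ref{extension}. It is unique up to
homotopy because $\Sigma$ is a deformation retract of $\widehat\Sigma$.

\subsection{The covering groups}

\begin{lemma}\label{discrete}
For each bordered surface $X$ there is an $\varepsilon>0$ with the following
property. Every quasiconformal map $k:X\to X$ with $k|_{\partial X}=\id$ and
$\log K(k)<\varepsilon$ is homotopic to the identity rel $\partial X$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $k_j$ with $K(k_j)\to1$. Fix a boundary
arc $I$ as in (T3), and lift $k_j$ so that it fixes one point of $I$. Since
$k_j$ is the identity on $\partial X$, the lift fixes all of $I$. By (Q3) the
lifts tend to the identity uniformly on $\cdisk$. As $X$ is the image of a
compact subset of $\cdisk\setminus\Lambda$, we have $k_j\to\id$ uniformly on
$X$.

Embed $X$ smoothly in a Euclidean space, and let $r$ be a retraction of a
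neighborhood onto $X$. For large $j$, the formula $r((1-t)x+tk_j(x))$ defines
a homotopy rel $\partial X$ from the identity to $k_j$. This is a
contradiction.
\end{proof}

The \emph{boundary twist} $t_i$ is the map $(x,y)\mapsto(x+y,y)$ on a collar
$(\mathbb R/\mathbb Z)\times[0,1]$ of $\partial_i\Sigma$, and the identity
elsewhere. By definition, $\DB$ is generated by $t_1,\dots,t_n$.

\begin{lemma}\label{twists}
For $h\in G$ the following are equivalent:
\begin{itemize}
\item[(i)] $h\in\DB$;
\item[(ii)] $h$ is homotopic to the identity of $\Sigma$;
\item[(iii)] $\hat h$ is homotopic to the identity of $\widehat\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Conditions (ii) and (iii) are equivalent because $\Sigma$ is a deformation
retract of $\widehat\Sigma$. Condition (i) implies (ii) because the twists are
supported in collars.

Assume (ii). If $\Sigma$ is a disk, then $G$ is trivial by (T3). Otherwise,
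lifting the homotopy gives a lift $\tilde h$ that commutes with $\Gamma$. For
each $i$ choose a boundary arc $I_i$ over $\partial_i\Sigma$ and a generator
$c_i$ of its stabilizer. Since $\tilde h$ commutes with $c_i$, it fixes the
attracting and the repelling fixed point of $c_i$, which are the endpoints of
$I_i$. Hence it preserves $I_i$. It covers the identity of
$\partial_i\Sigma$, so it acts on $I_i$ as a power of $c_i$.

Consider the lift of $t_i$ that is the identity off the preimage of its
collar. It commutes with $\Gamma$, acts on $I_i$ as $c_i^{\pm1}$, and fixes
$I_j$ pointwise for $j\neq i$. After composing $h$ with powers of the $t_i$,
we may therefore assume that $\tilde h$ is the identity on every $I_i$. By
equivariance it is then the identity on $S^1\setminus\Lambda$, and by
continuity on $S^1$. By (T3), the modified $h$ is trivial in $G$.
\end{proof}

\subsection{Assembly of the proof}

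\begin{proof}[Proof of Theorem~\ref{main}, parts (1)--(3)]\hfill

\smallskip\noindent\emph{The quotients.}
The projections from $T(\Sigma)$ to $\TB$ and $\MB$ are onto by
Proposition~\ref{extension}. Together with Propositions~\ref{caps}
and~\ref{straighten}, this shows that the projections to $\TP$ and $\MP$ are
onto as well.

Let $x_1=[X_1,f_1]$ and $x_2=[X_2,f_2]$. An isomorphism $\sigma:X_1\to X_2$
gives an element $h=f_2^{-1}\sigma f_1$ of $G$ with $x_1=x_2\cdot h$.
Conversely, $x$ and $x\cdot h$ have the same underlying rigged surface. So the
fibers over $\MB$ are the $G$-orbits, and by Proposition~\ref{caps} so are the
fibers over $\MP$. The points $x_1$ and $x_2$ have the same image in $\TB$
exactly when $\sigma$ can be chosen so that $h$ satisfies (ii) of
Lemma~\ref{twists}. They have the same image in $\TP$ exactly when it can be
chosen so that $h$ satisfies (iii). In both cases the fibers are therefore the
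$\DB$-orbits.

\smallskip\noindent\emph{The action.}
By (T2), $G$ acts by biholomorphic isometries. Let $x=[X,f]$, and take
$\varepsilon$ from Lemma~\ref{discrete} for $X$. If
$d(x,x\cdot h)<\varepsilon/2$, then $fhf^{-1}$ is homotopic rel $\partial X$
to a map $k$ with $\log K(k)<\varepsilon$. By the lemma, $h$ is trivial in
$G$. It follows that the open ball of radius $\varepsilon/4$ about $x$ is
disjoint from all its nontrivial translates. This proves (1).

\smallskip\noindent\emph{The complex structures.}
Let $H$ be $G$ or $\DB$. The points of each $H$-orbit are uniformly separated,
so the orbits are closed. Hence $d$ descends to a metric on $T(\Sigma)/H$, and
the quotient is Hausdorff. The balls just found project injectively and serve
as charts. Their transition maps are locally given by elements of $H$, so they
are holomorphic. Thus $T(\Sigma)\to T(\Sigma)/H$ is a locally biholomorphic
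covering, and so is $T(\Sigma)/\DB\to T(\Sigma)/G$.

Given two structures as in (2), the identity map from either one to the other
is locally a holomorphic section followed by a holomorphic projection. So the
two structures coincide. The horizontal arrows of \eqref{diagram} are the
identity maps of $T(\Sigma)/\DB$ and $T(\Sigma)/G$, so they are biholomorphic.

If $\Sigma'$ is another rigged base surface, Proposition~\ref{extension} gives
a rigged map $\Sigma'\to\Sigma$. The induced biholomorphism
$T(\Sigma)\to T(\Sigma')$ commutes with the projections to the moduli spaces,
so both bases induce the same structures. This proves (2).

\smallskip\noindent\emph{The group $G/\DB$.}
Let $\PMod(\widehat\Sigma)$ be the group of homotopy classes of quasiconformal
self-maps of $\widehat\Sigma$ that fix each puncture. The homomorphism
$G\to\PMod(\widehat\Sigma)$, $h\mapsto\hat h$, is onto by
Proposition~\ref{straighten}, and its kernel is $\DB$ by Lemma~\ref{twists}.
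The action of $G/\DB$ on $T(\Sigma)/\DB$ corresponds to the action of
$\PMod(\widehat\Sigma)$ on $\TP$ by precomposition. It is a covering action by
biholomorphisms because the action of $G$ on $T(\Sigma)$ is one, and its orbit
space is $T(\Sigma)/G$. This proves (3).
\end{proof}

\section{Sewing is holomorphic}\label{se:holo}

Let $Z$ be the disjoint union of two rigged base surfaces, with one boundary
curve selected on each. For self-sewing, let $Z$ be a single rigged surface
with two selected curves. Write $\Belt(Z)$, $T(Z)$ and $\MB(Z)$ for the
products of the corresponding spaces over the components of $Z$. The unsewn
curves, numbered in any fixed way, make $Z^\#$ a rigged surface. The sewing
maps are
\begin{align*}
\mathcal S_T&:T(Z)\to T(Z^\#), & [X,f]&\mapsto[X^\#,f^\#],\\
\mathcal S_M&:\MB(Z)\to\MB(Z^\#), & [X]&\mapsto[X^\#].
\end{align*}
They are well defined, because isomorphisms sew to isomorphisms by
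Proposition~\ref{sewing}, and homotopies rel $\partial Z$ descend to $Z^\#$.

\begin{proof}[Proof of Theorem~\ref{main}, part (4)]
The first assertion is contained in Proposition~\ref{sewing}. That proposition
also shows that $\Belt(Z)=\Belt(Z^\#)$ and that the diagram
\[
\xymatrix{
\Belt(Z)\ar[r]^{\Phi}\ar@{=}[d] & T(Z)\ar[r]\ar[d]^{\mathcal S_T}
 & \MB(Z)\ar[d]^{\mathcal S_M}\\
\Belt(Z^\#)\ar[r]^{\Phi} & T(Z^\#)\ar[r] & \MB(Z^\#)
}
\]
commutes. By (T1) and part (2), the horizontal maps are holomorphic, and those
in the top row have local holomorphic sections. Hence $\mathcal S_T$ and
$\mathcal S_M$ are locally compositions of holomorphic maps. The result
carries over to the puncture model through the biholomorphism $\MB\to\MP$.
\end{proof}

\begin{remark}
If no boundary curve is left, then $\MB(Z^\#)$ is the classical moduli space
of closed surfaces. It is a complex space rather than a manifold in general.
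The projection to it from $T(Z^\#)$ is holomorphic, so the proof applies
unchanged.
\end{remark}

\section{Concluding remarks}

In \cite{RS} the covering $\TB\to\MB$ is described by means of the subgroup
$\mathrm{DI}\subset G$ generated by twists about curves not parallel to the
boundary, and this subgroup is identified with $G/\DB$. Since Dehn twists
generate $G$, the group $\mathrm{DI}$ maps onto $G/\DB$, and the two groups
have the same orbits on $\TB$. For $g\geq2$, however, $\mathrm{DI}$ is all of
$G$; see \cite[Chapter~4]{FM}. It is therefore the quotient $G/\DB$ that acts
freely, and we have stated Theorem~\ref{main}(3) accordingly. Neither of these
facts about generators enters the proof.

In Theorem~\ref{main}(2) we have read the uniqueness statement of \cite{RS} as
including the existence of local holomorphic sections, which is asserted
alongside it there. This is the usual characterization of a quotient manifold.

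Finally, the proof treats the disk and the annulus together with all other
types. It uses the hypothesis $n\geq1$ most visibly in Lemma~\ref{discrete},
where one pointwise fixed boundary arc supplies the normalization needed for
compactness.

\begin{thebibliography}{99}

\bibitem{AJKS}
K.~Astala, P.~Jones, A.~Kupiainen and E.~Saksman, \emph{Random conformal
weldings}, Acta Math. \textbf{207} (2011), 203--254; arXiv:0909.1003.

\bibitem{BA}
A.~Beurling and L.~Ahlfors, \emph{The boundary correspondence under
quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem{EM}
C.~J. Earle and C.~McMullen, \emph{Quasiconformal isotopies}, Holomorphic
Functions and Moduli~I, Math. Sci. Res. Inst. Publ. 10, Springer, 1988,
143--154.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton
University Press, 2012.

\bibitem{Huang}
Y.-Z. Huang, \emph{Two-Dimensional Conformal Geometry and Vertex Operator
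Algebras}, Progress in Mathematics 148, Birkh\"auser, 1997.

\bibitem{Lehto}
O.~Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Graduate Texts
in Mathematics 109, Springer, 1987.

\bibitem{LV}
O.~Lehto and K.~I. Virtanen, \emph{Quasiconformal Mappings in the Plane},
2nd ed., Springer, 1973.

\bibitem{MP}
S.~Maibach and E.~Peltola, \emph{Complex deformations of the circle: Group
cohomology and Virasoro uniformization}, arXiv:2605.20175.

\bibitem{Nag}
S.~Nag, \emph{The Complex Analytic Theory of Teichm\"uller Spaces}, Wiley,
1988.

\bibitem{NZ}
A.~Netser Zernik, \emph{Invitation to topological conformal field theories},
arXiv:1011.2700.

\bibitem{Radnell}
D.~Radnell, \emph{Schiffer variation in Teichm\"uller space, determinant line
bundles and modular functors}, Ph.D. thesis, Rutgers University, 2003.

\bibitem{RS}
D.~Radnell and E.~Schippers, \emph{Quasisymmetric sewing in rigged
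Teichm\"uller space}, Commun. Contemp. Math. \textbf{8} (2006), 481--534;
arXiv:math-ph/0507031.

\bibitem{RSreport}
D.~Radnell and E.~Schippers, \emph{A complex structure on the moduli space of
rigged Riemann surfaces}, J. Geom. Symmetry Phys. \textbf{5} (2006), 82--94.

\bibitem{RSannuli}
D.~Radnell and E.~Schippers, \emph{The semigroup of rigged annuli and the
Teichm\"uller space of the annulus}, arXiv:1001.5211.

\bibitem{RSS}
D.~Radnell, E.~Schippers and W.~Staubach, \emph{Quasiconformal Teichm\"uller
theory as an analytical foundation for two-dimensional conformal field
theory}, arXiv:1605.00449.

\bibitem{Segal}
G.~Segal, \emph{The definition of conformal field theory}, Topology, Geometry
and Quantum Field Theory, London Math. Soc. Lecture Note Ser. 308, Cambridge
University Press, 2004, 421--576.

\bibitem{Shiga}
H.~Shiga, \emph{The quasiconformal equivalence of Riemann surfaces and the
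universal Schottky space}, arXiv:1807.01096.

\end{thebibliography}

\end{document}
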